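\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Del}{Del}

\begin{document}

\title{Algebraic isomonodromic deformations\\ without mildness or semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cousin and Heu proved that a logarithmic connection on a stable $n$-pointed genus $g$ curve has a universal algebraic isomonodromic deformation exactly when its monodromy has finite mapping class group orbit. They assume the connection mild and, in rank $r>2$, the monodromy semisimple. The first part of this article gives a criterion with no hypothesis. The monodromy, together with its Levelt filtrations, has finite orbit if and only if the connection is a direct summand of one that has such a deformation, and if and only if its isomonodromic family is algebraic as a relative connection. No complementary summand is needed when $r\leq 3$ or $3g-3+n\leq1$. The second part shows that both ranges are optimal: there are mild counterexamples for every $(g,n)$ with $3g-3+n\geq2$, already in rank $4$ when $g\leq1$.
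\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{The mapping class group.}
Fix $g,n\geq0$ with $2g-2+n>0$. Let $\Sigma_g$ be a closed oriented surface of genus $g$ with distinct points $y_0,\ldots,y_n$, and put $Y^n:=\{y_1,\ldots,y_n\}$. We write
\[\Lambda=\Lambda_{g,n}:=\pi_1(\Sigma_g\setminus Y^n,y_0)=\langle\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g,\gamma_1,\ldots,\gamma_n\mid[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\gamma_1\cdots\gamma_n=1\rangle,\]
where $[x,y]=xyx^{-1}y^{-1}$. The conjugates of the $\gamma_i$ are called \emph{peripheral}. The pure mapping class group $\Gamma_{g,n+1}$ of $(\Sigma_g,y_0,\ldots,y_n)$ is a subgroup of $\Aut(\Lambda)$ which preserves the conjugacy class of each $\gamma_i$. Its quotient by the inner automorphisms is $\Gamma_{g,n}$.
\medskip

\textbf{Filtered representations.}
A \emph{filtered representation} $\V=(V,\rho,F)$ is a finite-dimensional complex representation $\rho:\Lambda\to\GL(V)$ together with, for each peripheral $\gamma$, a decreasing filtration $(F_\gamma^p)_{p\in\Z}$ going from $V$ to $0$, such that $F_{w\gamma w^{-1}}=\rho(w)F_\gamma$. Since $\gamma_i$ generates its own centralizer, this amounts to one $\rho(\gamma_i)$-stable filtration for each $i$. For $h\in\Gamma_{g,n+1}$ put $h^*\V:=(V,\rho\circ h,(F_{h(\gamma)})_\gamma)$. A \emph{lift} of $h$ to $\V$ is an isomorphism $A:\V\to h^*\V$, that is,
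\[A\rho(w)A^{-1}=\rho(h(w))\qquad\text{and}\qquad AF_\gamma=F_{h(\gamma)}.\]
Lifts to $\rho$ are defined by the first condition alone. Inner automorphisms have lifts, so $\Gamma_{g,n}$ acts on the isomorphism classes $[\V]$.

Let $C$ be a smooth complex projective curve and $D\subset C$ a finite set, marked by an orientation preserving homeomorphism $(\Sigma_g,Y^n)\to(C,D)$. Let $(E,\nabla_0)$ be a logarithmic connection on $C$ with poles in $D$. Its horizontal sections are filtered by their growth at the points of $D$ (see Section \ref{SecRH}). This defines its \emph{filtered monodromy} $\V$. The connection is \emph{mild} if, for each $i$, the centralizer of $\rho(\gamma_i)$ preserves $F_{\gamma_i}$. Non-resonant connections are mild. In the mild case $\V$ and $\rho$ have the same lifts, so their orbits have the same size.
\medskip

\textbf{Isomonodromy.}
A \emph{Kuranishi family} is an algebraic family $(\kappa:\CC\to T,\DD)$ of $n$-pointed curves over a smooth irreducible quasi-projective base, with \'etale classifying map to the moduli stack $\mathcal M_{g,n}$, and with a fiber over $t_0\in T$ identified with $(C,D)$. Over a small ball around $t_0$, the connection $(E,\nabla_0)$ extends uniquely to a flat analytic logarithmic connection. This is the germ of its universal isomonodromic deformation.

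We call $(E,\nabla_0)$ \emph{algebraizable} if it extends to a flat algebraic logarithmic connection on the total space of some Kuranishi family. Such an extension is a universal algebraic isomonodromic deformation in the sense of \cite{CH}.

\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\subsection{Algebraization of arbitrary logarithmic connections}
Cousin and Heu \cite[Th.~A]{CH}, extending the genus $0$ result of Cousin \cite{Co17}, proved that algebraizability is equivalent to finiteness of $\Gamma_{g,n}\cdot[\rho]$. They assume that $\nabla_0$ is mild, and that $\rho$ is semisimple if the rank exceeds $2$. The later extension theorems of Landesman and Litt \cite{LL}, Esnault and Kerz \cite{EK}, and Lam and Litt \cite[Prop.~7.7.3]{LamL} concern semisimple monodromy as well. Our first result has no hypothesis.

\begin{bigthm}\label{thA}
Let $(E,\nabla_0)$ be any logarithmic connection on $C$ with poles in $D$, and let $\V$ be its filtered monodromy. The following are equivalent.
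\begin{enumerate}
\item The orbit $\Gamma_{g,n}\cdot[\V]$ is finite.
\item $(E,\nabla_0)$ is a direct summand of an algebraizable logarithmic connection.
\item $(E,\nabla_0)$ extends to an algebraic logarithmic connection on the total space of a Kuranishi family, whose curvature has zero contraction with all vectors tangent to the fibers.
\item Some Kuranishi family carries an algebraic vector bundle with a relative logarithmic connection, whose restrictions to the fibers near $t_0$ are isomorphic to those of the universal isomonodromic deformation.
\end{enumerate}
\end{bigthm}

For $\nabla=d+A\,dz+\sum B_j\,dt_j$, condition (3) is the system of Lax equations $\partial_{t_j}A-\partial_zB_j=[A,B_j]$. It omits only the equations relating the $B_j$ to one another.

\begin{rem}
The filtrations cannot be left out of (1). On $\Lambda_{0,4}$, take $\rho(\gamma_1)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\rho(\gamma_2)=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\rho(\gamma_4)=1$, and let $F_{\gamma_4}$ be given by a line. The class $[\rho]$ is fixed, as $\rho$ factors through $\Lambda_{0,3}$. Dragging $y_4$ along loops keeps the irreducible $\rho$ and moves the line through an infinite $\mathrm{SL}_2\Z$-orbit. So $[\V]$ has infinite orbit. This is the familiar situation of Riccati solutions of Painlev\'e VI.
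\end{rem}

Our second result says when no complementary summand is needed. It contains \cite[Th.~A]{CH}.

\begin{bigthm}\label{thB}
Assume that $3g-3+n\leq1$, or that each indecomposable summand of $(E,\nabla_0)$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] its rank is at most $3$;
\item[(b)] its endomorphisms are scalar;
\item[(c)] its monodromy group is finite;
\item[(d)] one of its local monodromies has a single Jordan block for each eigenvalue.
\end{enumerate}
Then $(E,\nabla_0)$ is algebraizable if and only if $\Gamma_{g,n}\cdot[\V]$ is finite.
\end{bigthm}

Both theorems are proven in Part \ref{partAlg}. As in \cite{Co17,CH}, the task is to extend the monodromy to the total space of a family. Case (b) follows the argument of those papers, and the use of a free fundamental group for one-dimensional bases appears in \cite{Co17}. The new ingredients are a coinduction argument (Proposition \ref{stab}) and the use of base points near a puncture (Proposition \ref{rank3}). Extending a stable module from a normal subgroup is a classical problem with cohomological obstructions, see \cite{RW}. Parshall and Scott \cite{PS} remove such obstructions for group schemes by enlarging the module, and Proposition \ref{stab} is in that spirit.

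\subsection{Finite orbits that are not algebraizable}
Put $r_0=r_1:=4$, and $r_g:=2(2g-1)^7$ for $g\geq2$. The following shows that neither hypothesis of \cite[Th.~A]{CH} can be dropped, even when the filtrations are taken into account.

\begin{bigthm}\label{thC}\leavevmode
\begin{enumerate}
\item Let $3g-3+n\geq2$ and $r\geq r_g$. There is a representation $\rho:\Lambda_{g,n}\to\GL_r\C$ with finite orbit such that no logarithmic connection with monodromy $\rho$, on any marked curve, is algebraizable. This applies in particular to the mild ones.
\item There is a filtered representation of $\Lambda_{0,5}$ of rank $10$, with $\rho$ semisimple and $[\V]$ fixed by $\Gamma_{0,5}$, whose associated connection is not algebraizable on any marked curve.
\end{enumerate}
\end{bigthm}

Let $P(g,n,r)$ be the assertion that every rank $r$ logarithmic connection on an $n$-pointed genus $g$ curve, whose filtered monodromy has finite orbit, is algebraizable.

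\begin{bigcor}\label{corD}
$P(g,n,r)$ holds for all $r$ if and only if $3g-3+n\leq1$. It holds for all $(g,n)$ if and only if $r\leq3$. For $g\leq1$, it holds if and only if $r\leq3$ or $3g-3+n\leq1$.
\end{bigcor}

For $g\geq2$ we do not determine the smallest rank of a counterexample. It has to grow with $g$: a representation with finite orbit and rank $r<\sqrt{g+1}$ has finite image \cite[Th.~1.2.1]{LL}, so case (c) of Theorem \ref{thB} applies to it.

Theorem \ref{thC} is proven in Part \ref{partObs}. In each example, two commuting Dehn twists have lifts, but no powers of them have commuting lifts.

\renewcommand\thesubsection{\thesection.\arabic{subsection}}

\part{Algebraization}\label{partAlg}

\section{Families of curves and the Riemann-Hilbert correspondence}
This section turns algebraizability into a question about lifts. The material is mostly standard.

\subsection{Fundamental groups of families}
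Let $(\kappa:\CC\to T,\DD)$ be an analytic or algebraic family with connected base and central fiber $(C,D)$. Put $G_T:=\pi_1(\CC\setminus\DD)$. Since $\Lambda$ has trivial center, the sequence $1\to\Lambda\to G_T\to\pi_1(T)\to1$ is exact. Conjugation gives a morphism $G_T\to\Gamma_{g,n+1}$, which induces the monodromy $\theta:\pi_1(T)\to\Gamma_{g,n}$ of the family. Hence
\begin{equation}\label{fibprod}
G_T=\Gamma_{g,n+1}\times_{\Gamma_{g,n}}\pi_1(T).
\end{equation}
For a Kuranishi family, the image of $\theta$ has finite index \cite[proof of Th.~A1]{CH}.

Let $\DD^i$ be the component of $\DD$ through $y_i$. The fundamental group of a punctured tubular neighborhood of $\DD^i$ contains $\gamma_i$ in its center and surjects onto $\pi_1(T)$. Its image in $G_T$ is therefore the centralizer of $\gamma_i$.

A subgroup of $\Gamma_{g,n+1}$ is called \emph{large} if it has finite index in $\Gamma_{g,n+1}$ or in the stabilizer of some $\gamma_i$. \'Etale base changes are always pointed, so they need not be surjective.

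\begin{lem}[Base points]\label{basept}
Let $\Gamma'$ be large. After an \'etale base change of an algebraic family, $\theta$ is induced by a morphism $\tilde\theta:\pi_1(T)\to\Gamma'$. Then $G_T=\Lambda\rtimes_{\tilde\theta}\pi_1(T)$.
\end{lem}
\begin{proof}
After an \'etale base change there is a section avoiding $\DD$ \cite[Lem.~3.1.1]{CH}, and it splits $G_T\to\pi_1(T)$. To obtain a splitting that centralizes $\gamma_i$, shrink $T$ until the normal bundle of $\DD^i$ is trivial, and push $\DD^i$ off itself. In both cases, conclude by passing to the finite cover defined by the preimage of $\Gamma'$.
\end{proof}

\subsection{Logarithmic Riemann-Hilbert correspondence}\label{SecRH}
Consider a logarithmic connection on a disc with a pole at $z=0$. Let $F^p$ consist of the horizontal sections that are $O(|z|^{p-\epsilon})$ on sectors for all $\epsilon>0$. By Levelt's normal form (see \cite[\S2.2]{AB} or \cite[\S3]{Si}), this construction is an equivalence from logarithmic connections to local systems on the punctured disc filtered by sub-local systems. The bundle is recovered as
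\begin{equation}\label{levelt}
\sum_{p\in\Z}z^{-p}\Del(F^p).
\end{equation}
Here $\Del$ is Deligne's exact extension functor \cite{De}, normalized so that the exponents of horizontal sections have real parts in $[0,1)$. It follows that logarithmic connections on $(C,D)$ are equivalent to filtered representations.

We need a version in families; see \cite[App.~C]{EV} and \cite{Og} for more general statements.

\begin{prop}[Logarithmic Riemann-Hilbert]\label{RH}
Flat analytic logarithmic connections on $(\CC,\DD)$ are equivalent to pairs $(\V,\tilde\rho)$, where $\tilde\rho:G_T\to\GL(V)$ extends $\rho$ and each $\tilde\rho(u)$ is a lift of the image of $u$ in $\Gamma_{g,n+1}$. Here $\V$ is the filtered monodromy on the central fiber. If the family is algebraic, every such connection is isomorphic to an algebraic one.
\end{prop}
\begin{proof}
Take local coordinates $(z,t)$ with $\DD=\{z=0\}$. Parallel transport in the $t$ directions identifies a flat logarithmic connection with the pullback of its restriction to a $z$-disc. So such connections are equivalent to local systems on $\CC\setminus\DD$ that are filtered by sub-local systems near each $\DD^i$. A filtration of this kind is a filtration $F_{\gamma_i}$ stable under the centralizer of $\gamma_i$ in $G_T$. This stability is equivalent to $\tilde\rho(u)F_\gamma=F_{u\gamma u^{-1}}$ for all $u\in G_T$ and all conjugates $\gamma$ of $\gamma_i$.

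In the algebraic case, choose a smooth projective compactification of $\CC$ in which $\CC\setminus\DD$ is the complement of a simple normal crossing divisor, and in which the closures of the $\DD^i$ are disjoint. Consider an adapted polydisc meeting the closure $\{z=0\}$ of $\DD^i$. The complement of the divisor in this polydisc has the same fundamental group as its part near $z=0$. So the $F^p$ extend to it as sub-local systems.

Formula \eqref{levelt}, with $\Del$ taken along the whole divisor, now defines a vector bundle with a logarithmic connection on the polydisc. Off $z=0$ it is the Deligne extension, so these bundles glue on the compactification. The result is algebraic by GAGA.
\end{proof}

\begin{lem}[Criterion]\label{crit}
Let $\Gamma'$ be large. Suppose there is a morphism $\Gamma'\to\mathrm{PGL}(V)$ whose value at each $h$ is the class of a lift of $h$ to $\V$. Then the connection associated to $\V$ is algebraizable.
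\end{lem}
\begin{proof}
Apply Lemma \ref{basept} to a Kuranishi family. By \cite[Th.~3.1]{Co15}, a projective representation of $\pi_1(T,t_0)$ lifts to a linear one after an \'etale base change. Scalar multiples of lifts are lifts. So we get a morphism $\pi_1(T)\to\GL(V)$ that sends each $\beta$ to a lift of $\tilde\theta(\beta)$. Together with $\rho$, it defines $\tilde\rho$ on $\Lambda\rtimes\pi_1(T)$, and Proposition \ref{RH} applies.
\end{proof}

\section{Necessary and sufficient conditions for algebraizability}
Throughout this section, $\Gamma$ is the stabilizer of $[\V]$ in $\Gamma_{g,n+1}$. The lifts of an element of $\Gamma$ form a coset of $\Aut(\V)$, and they normalize both $\Aut(\V)$ and $\End(\V)$.

\subsection{Stabilization}
\begin{prop}[Stabilization]\label{stab}
$\V$ is a direct summand of a filtered representation $\mathbf W$ for which there is a morphism $\Gamma\to\GL(W)$ sending each $h$ to a lift of $h$.
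\end{prop}
\begin{proof}
Let $N$ be the normalizer of $\Aut(\V)$ in $\GL(V)$. The quotient $R:=N/\Aut(\V)$ is an affine algebraic group, and lifts define a morphism $\Gamma\to R$. The subspaces $A\cdot\End(\V)$, for $A\in N$, form an algebraic subbundle of $R\times\End(V)$. As $R$ is affine, this subbundle has a regular section $S$ with $S(1)=\id$. The value $S_h$ of $S$ at the image of $h\in\Gamma$ is a morphism $\V\to h^*\V$, not necessarily invertible.

Let $I$ be the space of all maps $f:\Gamma\to V$. For $w\in\Lambda$, $k\in\Gamma$ and $\gamma$ peripheral, put
\[(w\cdot f)(h):=\rho(h(w))f(h),\qquad(k*f)(h):=f(hk),\qquad F^p_\gamma I:=\{f\mid f(h)\in F^p_{h(\gamma)}\ \ \forall h\}.\]
Then $I$ is a filtered representation of infinite dimension, and $k*$ is a lift of $k$. Define $s:V\to I$ by $s(v)(h):=S_hv$. Both $s$ and evaluation at $h=1$ are morphisms of filtered representations, and their composite is $\id_V$.

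Let $W$ be the span of $\Gamma*s(V)$, with the induced filtrations. It is stable under $\Gamma$ and under $\Lambda$. It has finite dimension, because the translates of a regular function on $R$ span a finite-dimensional space. Evaluation at $1$ splits the inclusion $s:\V\to\mathbf W$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
$(1)\Rightarrow(2)$. The group $\Gamma$ has finite index. Apply Lemma \ref{crit} to the $\mathbf W$ of Proposition \ref{stab}.
\smallskip

$(2)\Rightarrow(3)$. Let $(\mathcal W,\nabla)$ be a flat algebraic extension of the direct sum, and let $\varepsilon_0$ be the projector onto $E$ on the central fiber. The endomorphisms of $\mathcal W$ that commute with the relative connection form a coherent algebraic sheaf of algebras $\mathcal B\subset\kappa_*\mathcal{E}nd(\mathcal W)$.

By Proposition \ref{RH}, $\varepsilon_0$ extends to a horizontal endomorphism over a ball around $t_0$. By relative GAGA, this is a local section of $\mathcal B^{\mathrm{an}}$. Since $\mathcal B$ and $\mathcal B^{\mathrm{an}}$ have the same fiber at $t_0$, some algebraic local section $b$ of $\mathcal B$ restricts to $\varepsilon_0$ on the central fiber.

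The characteristic polynomial of $b$ has coefficients in $\mathcal O_T$, and at $t_0$ it is a power of $X$ times a power of $X-1$. By Hensel's lemma, this coprime factorization extends after an \'etale base change. It provides an idempotent $\varepsilon\in\mathcal O_T[b]$ restricting to $\varepsilon_0$.

The connection $\varepsilon\nabla$ on $\varepsilon\mathcal W$ extends $\nabla_0$. Its curvature is $\varepsilon(\nabla\varepsilon\wedge\nabla\varepsilon)\varepsilon$. This has the required property, since $\nabla\varepsilon$ vanishes on vectors tangent to the fibers.
\smallskip

$(3)\Rightarrow(4)$. Over any holomorphic disc through $t_0$ the connection is flat, so the filtered monodromy of the fibers is constant along the disc. Such discs cover a neighborhood of $t_0$.
\smallskip

$(4)\Rightarrow(1)$. Pull the family back to the universal cover $\tilde T$ of $T$, and let $\mathcal V$ be the pullback of the given relative connection. By Proposition \ref{RH}, the family over $\tilde T$ also carries a flat connection $\mathcal U$ with filtered monodromy $\V$. The set $\Omega:=\{t\in\tilde T\mid\mathcal U_t\simeq\mathcal V_t\}$ has non-empty interior.

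Apply Grauert's theorems to the $\mathcal O_{\tilde T}$-linear map
\[\kappa_*\mathcal{H}om(\mathcal U,\mathcal V)\longrightarrow\kappa_*\big(\mathcal{H}om(\mathcal U,\mathcal V)\otimes\Omega^1_{\mathrm{rel}}(\log\DD)\big)\]
given by the relative connections. Outside a proper analytic subset of $\tilde T$, its kernel is a vector bundle whose fiber at $t$ is the space of morphisms of connections $\mathcal U_t\to\mathcal V_t$. The total space of this bundle is connected, and the non-invertible morphisms form a proper analytic subset of it. Hence $\Omega$ contains a dense open subset of $\tilde T$.

By Baire's theorem, $\Omega$ contains a whole orbit $\pi_1(T)\cdot t$. The fibers of $\mathcal V$ at $t$ and $\beta t$ are the same connection on the same curve, with markings that differ by $\theta(\beta)$. Both have filtered monodromy $[\V]$. So the finite index subgroup $\theta(\pi_1(T))$ fixes $[\V]$. \qed

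\subsection{Rank at most three}
We write $e_{ij}$ for the elementary matrices. The Krull--Schmidt theorem holds for representations and for filtered representations, as their endomorphism algebras have finite dimension and idempotents split. Consequently, direct summands of an object with finite orbit have finite orbit.

\begin{lem}[Finite monodromy]\label{finite}
If $\rho$ has finite image, the connection associated to $\V$ is algebraizable.
\end{lem}
\begin{proof}
There are finitely many morphisms $\Lambda\to\rho(\Lambda)$, and finitely many translates of each $F_{\gamma_i}$. So $h^*\V=\V$ for all $h$ in a subgroup of finite index. Apply Lemma \ref{crit} to the trivial morphism.
\end{proof}

\begin{prop}[Low rank]\label{rank3}
If $\V$ is indecomposable of rank at most $3$ and has finite orbit, the associated connection is algebraizable.
\end{prop}
\begin{proof}
The algebra $\End(\V)$ is local, so $\End(\V)=\C\oplus J$ with $J$ nilpotent, and $\Aut(\V)=\C^*\times U$ with $U:=1+J$. We use the following consequence of Lemma \ref{crit}.
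\begin{itemize}
\item[$(*)$] It suffices to find a large $\Gamma'\subset\Gamma$ all of whose lifts lie in a group $U\rtimes K'$ with $\C^*\subset K'$.
\end{itemize}
Indeed, each $h\in\Gamma'$ then has a lift in $K'$, and this lift is unique up to a scalar.

Conjugate $J$ into the strictly upper triangular matrices. If $J^2\neq0$, then $J$ consists of all these matrices or is generated by a regular nilpotent. If $J^2=0$, then $J\subset\Hom(V/JV,JV)$, with equality unless the rank is $3$ and $J$ is spanned by a matrix of rank one. This leaves three cases.
\smallskip

\emph{First case: $U$ is the unipotent radical of a parabolic subgroup} (this includes $J=0$). The lifts normalize $U$, so they lie in that parabolic subgroup. Take for $K'$ a Levi factor.
\smallskip

\emph{Second case: $J$ is generated by a regular nilpotent.} The lifts preserve $V\setminus JV$, on which $\Aut(\V)$ acts simply transitively. So each $h\in\Gamma$ has exactly one lift fixing a chosen vector of $V\setminus JV$. Lemma \ref{crit} applies.
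\smallskip

\emph{Third case: the rank is $3$ and $J=\C e_{13}$.} All lifts lie in the upper triangular group $B$. So does $\rho(\Lambda)$, and its elements have equal first and last diagonal entries.

Suppose first that $\rho(\gamma_i)\notin\Aut(\V)$ for some $i$. Let $\Gamma'$ be the stabilizer of $\gamma_i$ in $\Gamma$. Its lifts lie in the centralizer $K$ of $\rho(\gamma_i)$ in $B$. Being the unit group of an algebra, $K$ is connected, so $K=K_u\rtimes K_s$ with $K_u$ unipotent and $K_s$ a maximal torus.

The centralizer of the unipotent radical of $B$ is $\Aut(\V)$, which does not contain $\rho(\gamma_i)$. Thus $K_u$ is a proper subgroup of this radical and has dimension at most $2$. It is therefore a vector group, and it contains $U$. Choose a $K_s$-stable complement $K_u'$ of $U$ in $K_u$, and apply $(*)$ with $K'=K_u'\rtimes K_s$.

Suppose now that every $\rho(\gamma_i)$ lies in $\Aut(\V)$. If $g=0$, then $\rho(\Lambda)$ is abelian and preserves the filtrations. So $h^*\V=\V$ for all $h$, and Lemma \ref{crit} applies.

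If $g\geq1$, we use the following part of \cite[Th.~B]{CH}. A reducible rank $2$ representation with finite orbit is a sum of two characters of finite order, unless it is non-abelian and has a non-scalar local monodromy.

The upper left and lower right $2\times2$ blocks of $\rho$ have finite orbit, since the lifts lie in $B$. Their local monodromies are scalar. So they are sums of characters of finite order, and after a conjugation in $B$ the entries $(1,2)$ and $(2,3)$ of $\rho$ vanish. Now $\rho$ is the sum of a character of finite order and an abelian representation of rank $2$. The latter has finite orbit, hence finite image. We conclude by Lemma \ref{finite}.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
Algebraizability implies finiteness of the orbit, by Theorem \ref{thA}. Assume conversely that the orbit is finite.

If $3g-3+n\leq1$, apply Lemma \ref{basept} to a Kuranishi family and to $\Gamma$. Then shrink $T$ so that $\pi_1(T)$ is free. Arbitrary lifts of the images of free generators define $\tilde\rho$, and Proposition \ref{RH} applies.

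Otherwise, note that two Kuranishi families have a common \'etale base change. A direct sum of algebraizable connections is thus algebraizable, and we may assume $\V$ indecomposable. Case (a) is Proposition \ref{rank3}, and case (c) is Lemma \ref{finite}. In case (b), lifts are unique up to scalars and Lemma \ref{crit} applies.

In case (d), let $\rho(\gamma_i)$ be the local monodromy in question. Its centralizer $K$ is commutative and connected, hence a product of a torus and a vector group. The connected subgroup $\Aut(\V)$ therefore has a complement in $K$. Each element of $\Gamma$ fixing $\gamma_i$ has a unique lift in this complement, and Lemma \ref{crit} applies again. \qed

\part{Obstructions}\label{partObs}

\section{Commuting Dehn twists}
We now give a necessary condition for algebraizability that involves only two mapping classes. Take two disjoint simple closed curves in $\Sigma_g\setminus Y^n$ that avoid $y_0$ and are essential, non-peripheral and non-isotopic. A \emph{twist pair} is a pair $a,b\in\Gamma_{g,n+1}$ of left or right Dehn twists along two such curves.

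\begin{prop}[Commuting lifts]\label{twists}
Let $(E,\nabla_0)$ be algebraizable and let $a,b$ be a twist pair. For some $m\geq1$, the elements $a^m$ and $b^m$ have commuting lifts to $\V$.
\end{prop}
\begin{proof}
Let $T$ be the base of a Kuranishi family to which $\nabla_0$ extends as a flat connection. The map $T\to\mathcal M_{g,n}$ is finite \'etale over some dense open substack $\mathcal M^0$. Call $T^0$ the preimage of $\mathcal M^0$. Then $\pi_1(T^0)$ has finite index in the orbifold fundamental group $\pi_1(\mathcal M^0)$, which surjects onto $\Gamma_{g,n}$.

Pinch the two curves to obtain a stable curve with two nodes. Its versal deformation is parametrized by a polydisc with coordinates $(z,w,t)$, and the singular fibers lie over $zw=0$. Up to a simultaneous conjugation, the monodromies around $z=0$ and $w=0$ are the two Dehn twists \cite[Chap.~X, XI]{ACG}. The classifying map to the compactified moduli space is open. So, after shrinking, there is a holomorphic function $f\not\equiv0$ outside whose zero set the polydisc maps to $\mathcal M^0$.

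Fix $t$ with $f(\cdot,\cdot,t)\not\equiv0$, and write $f=z^k(f_0(w)+zf_1(z,w))$ with $f_0\not\equiv0$. Choose a circle $|w|=\epsilon$ on which $f_0$ has no zero, and then a sufficiently small circle $|z|=\epsilon'$. Their product is a torus that maps to $\mathcal M^0$.

Conjugating and inverting if necessary, we get commuting elements of $\pi_1(\mathcal M^0)$ with the same images in $\Gamma_{g,n}$ as $a$ and $b$. For some $m$, their $m$-th powers lie in $\pi_1(T^0)$ and give commuting elements $u,v\in\pi_1(T)$. By \eqref{fibprod}, $(a^m,u)$ and $(b^m,v)$ are commuting elements of $G_T$. Their images under the $\tilde\rho$ of Proposition \ref{RH} are the required lifts.
\end{proof}

A representation, or a filtered representation, is called \emph{obstructed} if it has finite orbit and there is a twist pair $a,b$ such that $a^m$ and $b^m$ have no commuting lifts for any $m\geq1$.

\begin{lem}[Adding punctures and summands]\label{adding}
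If $\Lambda_{g,n}$ has an obstructed representation of rank $r$, then $\Lambda_{g,n'}$ has one of rank $r'$ for all $n'\geq n$ and $r'\geq r$.
\end{lem}
\begin{proof}
Place the new punctures off the two curves, and pull back $\rho$. The orbit stays finite, and the twists have the same lifts as before.

Next, let $\lambda$ be a character of finite order that is not a composition factor of $\rho$. Then $\rho\oplus\lambda^{\oplus(r'-r)}$ has finite orbit. Replacing $m$ by a multiple, we may assume that $a^m$ and $b^m$ fix $[\rho]$ and $\lambda$. Their lifts then preserve the summand $\rho$, so they cannot commute.
\end{proof}

\section{Obstructed representations in genus zero and one}
Let $\mathcal H\subset\GL_4\C$ be the Heisenberg group of the matrices
\[k=1+x_1e_{12}+x_2e_{13}+y_1e_{24}+y_2e_{34}+ce_{14}.\]
Put $\bar k:=(x,y)\in\C^4$. Then $[k,k']=1+\omega(\bar k,\bar k')e_{14}$, where $\omega((x,y),(x',y')):=x\cdot y'-x'\cdot y$.

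\begin{lem}[Heisenberg criterion]\label{heis}
Let $\rho:\Lambda\to\GL_4\C$ have finite orbit. Assume that the algebra generated by $\rho(\Lambda)$ contains $e_{12},e_{13},e_{24},e_{34}$, and that a twist pair has non-commuting lifts $A,B\in\mathcal H$. Then $\rho$ is obstructed.
\end{lem}
\begin{proof}
A matrix commuting with these four lies in $\C\oplus\C e_{14}$, so it commutes with $\mathcal H$. Hence any lifts of $a^m$ and $b^m$ have commutator $[A^m,B^m]=[A,B]^{m^2}\neq1$.
\end{proof}

\subsection{The sphere with five punctures}
Let $t_i$ be the twist that conjugates $\gamma_i$ and $\gamma_{i+1}$ by $\gamma_i\gamma_{i+1}$ and fixes the other generators.

\begin{prop}[Genus zero]\label{g0}
The following representation of $\Lambda_{0,5}$ is obstructed:
\[\rho(\gamma_1)=1+e_{12},\qquad\rho(\gamma_2)=1+e_{24},\qquad\rho(\gamma_3)=1+e_{13}-e_{12},\qquad\rho(\gamma_4)=1+e_{34}.\]
\end{prop}
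\begin{proof}
The vectors $v_i:=\overline{\rho(\gamma_i)}$, for $i\leq4$, form a basis of $\C^4$. They satisfy $\omega(v_i,v_{i+1})=1$, and $\omega(v_i,v_j)=0$ for $|i-j|>1$.

Any $h\in\Gamma_{0,6}$ sends $\gamma_i$ to a conjugate, so $\rho(h(\gamma_i))=(1+c_ie_{14})\rho(\gamma_i)$ for some $c_i\in\C$. There is a unique $w_h\in\C^4$ with $\omega(w_h,v_i)=c_i$ for $i\leq4$. Every $k\in\mathcal H$ with $\bar k=w_h$ is a lift of $h$. In particular $[\rho]$ is fixed.

For $a=t_1$ we have $(c_i)=(-1,1,0,0)$ and $w_a=v_1+v_2+v_4$. For $b=t_3$ we have $(c_i)=(0,0,-1,1)$ and $w_b=v_1+v_3+v_4$. Thus $\omega(w_a,w_b)=-1$, and Lemma \ref{heis} applies.
\end{proof}

\subsection{The torus with two punctures}
This example is built from the genus one representations $\rho_{\mu,\mathbf c}$ of \cite{CH}. Let $K\subset\GL_3\C$ be the group of matrices $k$ of the shape below, and let $Z:=1+\C e_{13}$ be its center. Put
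\[k=\begin{pmatrix}1&x&c\\0&\lambda&y\\0&0&1\end{pmatrix},\qquad k\ominus k':=\begin{pmatrix}1&x&x'&c-c'\\0&\lambda&0&y\\0&0&\lambda'&-y'\\0&0&0&1\end{pmatrix}.\]
The map $\ominus$ is a morphism $K\times K\to\GL_4\C$, and $z\ominus z=1$ for $z\in Z$. For unipotent $k$, we again write $\bar k:=(x,y)$.

The group $\Lambda_{1,1}$ is free on $\alpha,\beta$, with $\gamma=[\alpha,\beta]^{-1}$. Let $\mu$ be a primitive cube root of unity. Define $\tau:\Lambda_{1,1}\to K$ by
\[\tau(\alpha):=\mathrm{diag}(1,\mu,1),\qquad\tau(\beta):=1+e_{12}+e_{23}.\]
Conjugation by $\tau(\alpha)$ sends $(x,y)$ to $(x/\mu,\mu y)$. Hence $\overline{\tau(\gamma)}=(1-1/\mu,1-\mu)$. For $i=1,2$, let $p_i:\Lambda_{1,2}\to\Lambda_{1,1}$ send $\alpha_1,\beta_1,\gamma_i,\gamma_{3-i}$ to $\alpha,\beta,\gamma,1$.

\begin{prop}[Genus one]\label{g1}
The representation $\rho:=(\tau\circ p_1)\ominus(\tau\circ p_2)$ of $\Lambda_{1,2}$ is obstructed.
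\end{prop}
\begin{proof}
Let $\chi$ be the middle diagonal entry of $\tau$. We first claim that, if $\phi\in\Gamma_{1,2}$ fixes $\chi$, then
\begin{equation}\label{central}
\tau\circ\phi=k(\tau\cdot f)k^{-1}\qquad\text{for some }k\in K\text{ and }f\in\Hom(\Lambda_{1,1},Z).
\end{equation}
Composing $\phi$ with an inner automorphism, we may assume $\phi(\gamma)=\gamma$. Work modulo $Z$. As $\mu\neq1$, a conjugation by a unipotent element takes $\tau(\phi(\alpha))$ to $\tau(\alpha)$, and it does not change $\tau(\gamma)$. The unipotent image of $\beta$ is then determined by that of $\gamma$. This proves \eqref{central}.

Let $h\in\Gamma_{1,3}$ fix $\chi\circ p_1=\chi\circ p_2$, and write $p_i\circ h=h_i\circ p_i$. The automorphisms $h_1,h_2$ act in the same way on $H_1(\Sigma_1,\Z)$. By Nielsen's theorem they differ by an inner automorphism. So \eqref{central} holds for both, with elements $k_1,k_2$ and the same $f$. Since $f\circ p_1=f\circ p_2$, the central factors cancel in $\ominus$, and $k_1\ominus k_2$ is a lift of $h$ to $\rho$. The orbit of $[\rho]$ is therefore finite.

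We use the twist pair denoted $\tau_2,\tau_3$ in \cite[\S6]{CH}. With $\Xi:=\gamma_1^{-1}\beta_1$, it is
\[a:\ \alpha_1\mapsto\alpha_1\beta_1,\qquad\qquad b:\ \alpha_1\mapsto\alpha_1\Xi,\quad\beta_1\mapsto\Xi^{-1}\beta_1\Xi,\quad\gamma_1\mapsto\Xi^{-1}\gamma_1\Xi,\]
the other generators being fixed. Let $t$ be the automorphism $(\alpha,\beta)\mapsto(\alpha\beta,\beta)$, and put $\xi:=p_1(\Xi)=\alpha\beta\alpha^{-1}$. Then $a_1=a_2=b_2=t$, while $b_1=\xi^{-1}t(\cdot)\xi$.

For $\phi=t$, equation \eqref{central} holds with a unipotent $k=u$ such that $\bar u=\big(\frac1{\mu-1},\frac\mu{1-\mu}\big)$. So $a$ and $b$ have the lifts
\[A=u\ominus u,\qquad B=(\tau(\xi)^{-1}u)\ominus u\]
in $\mathcal H$. Since $\overline{\tau(\xi)}=(1/\mu,\mu)$, we find $[A,B]=1-\frac{\mu+1}{\mu-1}e_{14}\neq1$.

Finally, the projector $P:=e_{22}+e_{33}$ is a polynomial in $\rho(\alpha_1)$. The four matrices $(1-P)\rho(\gamma_i)P$ and $P\rho(\gamma_i)(1-P)$ are non-zero multiples of $e_{12},e_{13},e_{24},e_{34}$. Lemma \ref{heis} applies.
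\end{proof}

\subsection{A semisimple example}
\begin{prop}[Semisimple monodromy]\label{ss}
There is an obstructed filtered representation of $\Lambda_{0,5}$ of rank $10$, with $\rho$ semisimple and $[\V]$ fixed by $\Gamma_{0,5}$.
\end{prop}
\begin{proof}
Put $N:=e_{12}$ and $N':=e_{21}$. For $j=2,3,4$, let $\tau_j$ be the rank $2$ representation with $\tau_j(\gamma_1)=1+N$, $\tau_j(\gamma_5)=1+N'$, and $\tau_j(\gamma_i)=1$ for $i\notin\{1,j,5\}$. These three representations are irreducible and pairwise non-isomorphic, and each factors through a quotient $\Lambda_{0,3}$. Let
\[V:=\tau_2\oplus(\tau_3\otimes\C^3)\oplus\tau_4.\]
Let $S\subset V$ be the graph of $1\otimes e_1+N\otimes e_2:\tau_2\to\tau_3\otimes\C^3$. Let $S'\subset V$ be the graph of $1\otimes e_3^*+N'\otimes e_2^*:\tau_3\otimes\C^3\to\tau_4$. They are stable under $\gamma_1$ and $\gamma_5$ respectively. Set $F^1=V$ and $F^3=0$ at all punctures, $F^2_{\gamma_1}:=S$, $F^2_{\gamma_5}:=S'$, and $F^2=0$ at the other three.

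Let $h\in\Gamma_{0,6}$, with $h(\gamma_1)=w\gamma_1w^{-1}$ and $h(\gamma_5)=w'\gamma_5w'^{-1}$. On each quotient $\Lambda_{0,3}$, it induces conjugation by some element. Let $A_j$ be the image of that element under $\tau_j$. As peripheral elements generate their centralizers, there are integers $\ell_j,\ell_j'$ with
\[\tau_j(w)^{-1}A_j=1+\ell_jN,\qquad\tau_j(w')^{-1}A_j=1+\ell_j'N'.\]

The lifts of $h$ to $\rho$ are the invertible maps $A=cA_2\oplus(A_3\otimes x)\oplus c'A_4$. Such a map is a lift to $\V$ when $\rho(w)^{-1}A$ preserves $S$ and $\rho(w')^{-1}A$ preserves $S'$. Comparing the coefficients of $1$, $N$ and $N'$, this means
\[c=c',\qquad x=c\begin{pmatrix}1&\ell_2-\ell_3&*\\0&1&\ell_4'-\ell_3'\\0&0&1\end{pmatrix}.\]
So $[\V]$ is fixed. For $h=t_1^m$ we get $A_3=1$ and $(\ell_2-\ell_3,\ell_4'-\ell_3')=(m,0)$. For $h=t_4^m$ we get $A_3=1$ and $(0,m)$. The corresponding matrices $x$ never commute.
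\end{proof}

\section{Obstructed representations in higher genus}
Let $g\geq2$ and $n=0$. We proceed in two steps. First we find a representation with scalar endomorphisms on whose cohomology two twists act by independent unipotent maps. Then we build a representation whose lifts contain these two actions as adjacent blocks of a triangular matrix.

Write $\alpha:=\alpha_1$ and $\beta:=\beta_1$. Let $\Phi$ be the free group on the other $2g-2$ generators, and put $\delta:=\prod_{j\geq2}[\alpha_j,\beta_j]$, so that $[\alpha,\beta]\delta=1$. Our twist pair is
\[a:\ \alpha\mapsto\alpha\beta,\qquad\qquad b:\ x\mapsto\delta x\delta^{-1}\quad(x\in\Phi),\]
the other generators being fixed. Put $\zeta:=e^{2\pi i/9}$, and let $\chi$ be the character with $\chi(\alpha)=\zeta$ that is trivial on $\beta$ and $\Phi$. In this section, $\Gamma$ is the stabilizer of $\chi$ in $\Gamma_{g,1}$. It has finite index and contains $a$ and $b$.

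\subsection{Preparation lemmata}
A lift $A$ of $h$ to a representation $P$ acts on $H^1(\Lambda,P)$ by $A_*z:=A\circ z\circ h^{-1}$.

\begin{lem}[Lifts to an extension]\label{ext}
Let the composition factors of $P$ be powers of $\chi$ different from $\chi^k$. Let $W$ be a vector space, and let $0\to P\to V\to\chi^k\otimes W\to0$ be the extension classified by a linear map $f:W\to H^1(\Lambda,\chi^{-k}\otimes P)$. For $h\in\Gamma$, the lifts of $h$ to $V$ correspond bijectively to the pairs $(A,z)$, where $A$ is a lift to $P$, $z\in\GL(W)$, and $f\circ z=A_*\circ f$.
\end{lem}
\begin{proof}
The submodule and the quotient have no common composition factor. So an isomorphism $V\to h^*V$ preserves $P$, and it is determined by the pair it induces. A pair comes from such an isomorphism exactly when it matches the two extension classes, and this is the stated equation.
\end{proof}

\begin{lem}[Independent twists]\label{indep}
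There is a representation $Q$ of rank $(2g-1)^2$, with composition factors $\chi,\chi^2,\chi^3$, and a morphism $h\mapsto A_h$ from $\Gamma$ to $\GL(Q)$, with the following properties.
\begin{enumerate}
\item The lifts of $h$ to $Q$ are the non-zero scalar multiples of $A_h$.
\item The $\Gamma$-module $M:=H^1(\Lambda,Q)$ has dimension $(2g-2)(2g-1)^2$. It has a submodule $L$ of dimension $2g-2$ such that $a$ and $b$ act on $M$ as $1-\xi_a$ and $1-\xi_b$, with $\xi_a,\xi_b\in\Hom(M/L,L)$ linearly independent.
\end{enumerate}
The same holds with $\chi^{-1}$ in place of $\chi$.
\end{lem}
\begin{proof}
Put $(\chi_0,\chi_1,\chi_2,\chi_3):=(\chi,\chi^3,\chi^2,1)$ and $\lambda_i:=\chi_i(\alpha)$. Start from $Q_0:=\chi_0$ and $M_0:=\C$. For $i=1,2,3$, let $M_i:=H^1(\Lambda,\chi_i^{-1}\otimes Q_{i-1})$, and let
\[0\to Q_{i-1}\to Q_i\to\chi_i\otimes M_i\to0\]
be classified by the identity of $M_i$. By Lemma \ref{ext}, each lift to $Q_{i-1}$ extends uniquely to $Q_i$, and the extension induces the natural action on $M_i$. So each $h\in\Gamma$ has a unique lift $A_h$ to $Q_3$ that is the identity on $Q_0$. With $Q:=Q_2$ this proves (1), and $M=M_3$. Let $L$ be the image of $H^1(\Lambda,Q_0)$ in $M$.
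\smallskip

\emph{Normalized cocycles.} On $\chi_i^{-1}\otimes Q_{i-1}$, the operators $1-\alpha$ and $1-\delta\alpha$ are invertible. Each class in $M_i$ therefore contains a unique cocycle $z$ with $z(\alpha)=0$. For such a cocycle, the relation $[\alpha,\beta]\delta=1$ reads $(1-\delta\alpha)z(\beta)=z(\delta)$. So the values of $z$ on the generators of $\Phi$ are arbitrary, and they determine $z$. This gives the stated dimensions, and identifies $L$ with $H:=\Hom(\Phi,\C)$.

Using these cocycles, write $Q_3=M_0\oplus\cdots\oplus M_3$, and denote its representation by $\sigma$. Then $\alpha$ acts on $M_i$ by $\lambda_i$. The element $\beta$ and every $x\in\Phi$ act by upper unipotent block matrices, with blocks $x_{ij}:M_j\to M_i$.

Each map $M_i\to H\otimes M_{i-1}$, $m\mapsto(x\mapsto x_{i-1,i}m)$, is onto. Hence so is their composite
\[\pi:M\to H^{\otimes3},\qquad\pi(m)(x,x',x'')=x_{01}x'_{12}x''_{23}m.\]

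\emph{Action of the twists.} Let $U$ be the abelian group of upper unipotent block matrices whose blocks $01$, $12$, $23$ vanish. It contains $\delta$. The relation $[\alpha,\beta]=\delta^{-1}$ then gives $\beta\in U$ and $(\lambda_i/\lambda_j-1)\beta_{ij}=-\delta_{ij}$ for $i<j$. Define $u\in U$ by $(\lambda_j/\lambda_i-1)u_{ij}=\beta_{ij}$. Then $u\alpha u^{-1}=\alpha\beta$, and $u$ commutes with $\beta$.

Thus $\sigma\circ b$ and $u^{-1}(\sigma\circ a)u$ both agree with $\sigma$ on $\alpha$ and $\beta$. Both send $x\in\Phi$ to $vxv^{-1}$ for some $v\in U$. For $b$ we have $v=\delta$. For $a$ we have $v=u^{-1}$, that is,
\[v_{ij}=\frac{\delta_{ij}}{|\lambda_i-\lambda_j|^2}\qquad(i<j).\]

Conjugation by $v$ changes only the block $x_{03}$, to which it adds $v_{02}x_{23}-x_{01}v_{13}$. So, for $h\in\{a,b\}$, the class of the last extension is changed from $\id$ to $\id+\xi_h$, where
\[\xi_h:M\to L=H,\qquad\xi_h(m)(x)=(v_{02}x_{23}-x_{01}v_{13})m.\]
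For $m\in L$, the normalized cocycle takes values in $Q_0$, so $x_{23}m=\delta_{13}m=0$. Hence $\xi_h(L)=0$, and $A_h$ acts on $M$ by $(1+\xi_h)^{-1}=1-\xi_h$.
\smallskip

\emph{Independence.} Let $\omega:H\otimes H\to\C$ be the symplectic form $\sum_{j\geq2}(\alpha_j\otimes\beta_j-\beta_j\otimes\alpha_j)$. Expanding the commutators in $\delta$, we obtain
\[\xi_b=(\omega\otimes1-1\otimes\omega)\circ\pi,\qquad\xi_a=\Big(\frac{\omega\otimes1}{|\zeta-\zeta^2|^2}-\frac{1\otimes\omega}{|\zeta^3-1|^2}\Big)\circ\pi.\]
The contractions $\omega\otimes1$ and $1\otimes\omega$ are linearly independent, as one sees on $p\otimes q\otimes q$ and $p\otimes p\otimes q$ with $\omega(p,q)=1$. Since $\pi$ is onto and $|\zeta-\zeta^2|\neq|\zeta^3-1|$, this proves (2). Replacing $\zeta$ by $\zeta^{-1}$ changes nothing in the argument.
\end{proof}

\subsection{The construction}
\begin{prop}[Higher genus]\label{g2}
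For $g\geq2$, the group $\Lambda_{g,0}$ has an obstructed representation of rank at most $2(2g-1)^7$.
\end{prop}
\begin{proof}
Let $Q,M,L,\xi$ and $Q',M',L',\xi'$ be given by Lemma \ref{indep} for $\chi$ and $\chi^{-1}$ respectively. Put $N:=M/L$ and $N':=M'/L'$. Choose linear splittings $M=L\oplus N$ and $M'=L'\oplus N'$, and set
\[X:=(L\otimes L')\oplus(L\otimes N')\oplus(N\otimes N').\]
This space has the subspace $X':=L\otimes M'$ and the quotient $p:X\to X'':=M\otimes N'$. The group $\Gamma$ acts on $X'$ and on $X''$, and the two actions agree on the common subquotient $L\otimes N'$.

Call $x\in\GL(X)$ \emph{adapted} to $h\in\Gamma$ if it is block upper triangular and induces $h$ on both $X'$ and $X''$. Adapted maps exist for every $h$, and only their corner block is free.

Let $x_a$ and $x_b$ be adapted to $a^m$ and $b^m$. Their diagonal blocks are identities. The superdiagonal blocks of $x_h$ are $-m(1\otimes\xi_h')$ and $-m(\xi_h\otimes1)$. Hence
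\begin{equation}\label{noncomm}
x_ax_b-x_bx_a=m^2(\xi_b\otimes\xi_a'-\xi_a\otimes\xi_b')\neq0,
\end{equation}
by Lemma \ref{indep}. It remains to find a representation whose lifts give adapted maps.

Put $H_\pm:=H^1(\Lambda,\chi^{\pm4})$. These are $\Gamma$-modules of dimension $2g-2$. Consider
\[P:=(Q\otimes N')\oplus(L\otimes Q')\oplus(\chi^4\otimes H_+^*\otimes X)\oplus(\chi^{-4}\otimes H_-^*\otimes X),\]
where $\Lambda$ acts trivially on $N'$, $L$, $H_\pm^*$ and $X$. The four summands have disjoint sets of composition factors, none of them trivial, and
\[H^1(\Lambda,P)=X''\oplus X'\oplus(\End(H_+)\otimes X)\oplus(\End(H_-)\otimes X).\]
Let $V$ be the extension of the trivial representation $W:=X\oplus X'$ by $P$ that is classified by
\[f=(f_1,f_2,f_3,f_4):\ (v,v')\longmapsto\big(p(v),\ v',\ \id\otimes v,\ \id\otimes(v-v')\big).\]

By Lemma \ref{indep}(1), the lifts of $h\in\Gamma$ to $P$ are the maps $(A_h\otimes k_1)\oplus(k_2\otimes A_h')\oplus k_3\oplus k_4$. Here $k_1\in\GL(N')$, $k_2\in\GL(L)$, $k_3\in\GL(H_+^*\otimes X)$ and $k_4\in\GL(H_-^*\otimes X)$ are arbitrary. By Lemma \ref{ext}, a lift to $V$ consists of such data together with $z\in\GL(W)$ satisfying
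\begin{equation}\label{four}
f_1z=(h\otimes k_1)f_1,\qquad f_2z=(k_2\otimes h)f_2,\qquad f_3z=(h\otimes k_3)f_3,\qquad f_4z=(h\otimes k_4)f_4.
\end{equation}

If $x$ is adapted to $h$, these equations are solved by $z=x\oplus x|_{X'}$, with $k_1$ and $k_2$ given by $h$, and with $k_3$ and $k_4$ given by $h\otimes x$ (for the dual action on $H_\pm^*$). So $\Gamma$ fixes $[V]$, and the orbit is finite.

Conversely, any solution $z$ of \eqref{four} preserves the kernels of $f_2$, $f_3$ and $f_4$. These are $X\oplus0$, $0\oplus X'$ and the diagonal copy of $X'$. Therefore $z=x\oplus x|_{X'}$ for some $x\in\GL(X)$ preserving $X'$. The first two equations show that $x$ induces $h\otimes k_1$ on $X''$ and $k_2\otimes h$ on $X'$. On $L\otimes N'$ this gives $h\otimes k_1=k_2\otimes h$. So $k_1=ch$ and $k_2=ch$ for a single scalar $c$, and $x/c$ is adapted to $h$.

Commuting lifts of $a^m$ and $b^m$ would thus give commuting adapted maps, contradicting \eqref{noncomm}. So $V$ is obstructed.

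For the rank, put $e:=2g-2$. Then $\dim X'\leq\dim X\leq e^2(e+1)^4$, and the first two summands of $P$ have total dimension $e(e+1)^4$. Hence $\dim V\leq(2e+3)e^2(e+1)^4\leq2(e+1)^7$.
\end{proof}

\section{Proof of Theorem \ref{thC} and Corollary \ref{corD}}
The inequality $3g-3+n\geq2$ means that $g=0$ and $n\geq5$, or $g=1$ and $n\geq2$, or $g\geq2$. Propositions \ref{g0}, \ref{g1} and \ref{g2}, together with Lemma \ref{adding}, give an obstructed $\rho$ in every rank $r\geq r_g$. A lift to a filtered representation is in particular a lift to $\rho$. So, by Proposition \ref{twists}, no logarithmic connection with monodromy $\rho$ is algebraizable.

Taking $F^1=V$ and $F^2=0$ at every puncture gives a non-resonant connection with monodromy $\rho$. It has an actual pole at each point of $D$, and its filtered monodromy has finite orbit. This proves Theorem \ref{thC}(1). Part (2) follows from Propositions \ref{ss} and \ref{twists}.

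The positive assertions of Corollary \ref{corD} follow from Theorem \ref{thB}, and the negative ones from the connections just described. \qed

\end{document}
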